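# The angular momentum bound for equal-spin black holes in $d=5$ Einstein-Gauss-Bonnet theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider asymptotically flat black holes with two equal-magnitude angular momenta in $d=5$ Einstein-Gauss-Bonnet (EGB) theory with coupling $\alpha>0$. Numerical work has suggested that their mass exceeds $3\pi\alpha/4$, and that they obey the Einstein gravity bound on the angular momentum. We prove the latter bound, as a strict inequality, throughout the range $M\ge 3\pi\alpha/4$. The proof is nonperturbative, includes extremal horizons, and does not require the solution to lie on a known branch. It also establishes the mass gap for $|J|\ge \pi\alpha^{3/2}/\sqrt8$. For smaller $J$, the mass gap and the conjectured endpoint of the extremal set are derived under an assumption on the global structure of the family.

## 1. Introduction

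In five dimensions the Einstein action can be supplemented by the Gauss-Bonnet (GB) term without raising the order of the field equations. The static black holes (BHs) of this model are known exactly [1], and their mass is bounded from below by $3\pi\alpha/4$.

The generalizations of the Myers-Perry (MP) BHs [2] are not known in closed form. Those with $|J_1|=|J_2|=|J|$ were constructed numerically in Ref. [3]. Kleihaus, Kunz and Radu [4] added the extremal solutions and scanned the domain of existence. In terms of

$$x=\frac{3\pi\alpha}{4M},\qquad j^2=\frac{27\pi J^2}{8M^3},$$

their data suggest the bounds $x<1$ and $j\le1$. They also conjectured that the extremal set ends at the singular static configuration with $x=1$, which the numerics could not reach.

The analytical evidence is perturbative. Ma, Li and Lü [5] found $M_{\rm ext}=\frac32(\pi J^2)^{1/3}+\pi\alpha+O(\alpha^2)$. The thermodynamics is known to first order in $\alpha$ for general spins [6], and to second order for equal spins [7]. Mass inequalities have been proven in Einstein gravity for bi-axisymmetric and cohomogeneity-one data [8-10], and in EGB theory for spherically symmetric data [11]. We are not aware of such a result for rotating EGB BHs at finite coupling.

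In this work we prove the following statement.

**Theorem.** *Every equal-spin BH, as defined in Section 3.1, with $|J|\ge J_0=\pi\alpha^{3/2}/\sqrt8$ satisfies*

$$M>\tfrac32\,(\pi J^2)^{1/3}. \tag{1}$$

The right-hand side equals $3\pi\alpha/4$ at $|J|=J_0$, so for $|J|<J_0$ the inequality (1) already follows from $x\le1$. Hence **every equal-spin BH with $x\le1$ has $j<1$, and every one with $|J|\ge J_0$ has $x<1$.**

## 2. The model and the static limit

With $G=c=1$, the action is

$$I=\frac1{16\pi}\int d^5x\sqrt{-g}\,\Big[\mathcal R+\alpha\big(\mathcal R^2-4\mathcal R_{\mu\nu}\mathcal R^{\mu\nu}+\mathcal R_{\mu\nu\rho\sigma}\mathcal R^{\mu\nu\rho\sigma}\big)\Big].$$

We fix the unit of length by $4\alpha=1$ and define

$$\mu=\frac{8M}{3\pi},\qquad m=\Big(\frac{8|J|}{\pi}\Big)^{2/3},\qquad\text{so that}\qquad x=\frac1{2\mu},\quad j=\Big(\frac m\mu\Big)^{3/2}.$$

The Theorem then states that $m\ge\frac12$ implies $\mu>m$.

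The static BH with horizon radius $r_h$ has mass parameter and entropy

$$\mu=r_h^2+\tfrac12,\qquad S=\tfrac{\pi^2}{2}\,r_h(r_h^2+3). \tag{2}$$

## 3. Rotating black holes: the bound for equal angular momenta

### 3.1 The ansatz and the equations

We use the proper radial distance $l$ and left-invariant one-forms $\theta_i$ on $S^3$:

$$ds^2=dl^2+\tfrac14R^2(\theta_1^2+\theta_2^2)+\tfrac14C^2(\theta_3-2w\,dt)^2-N^2dt^2 .$$

All functions depend on $l$ only, and a prime denotes $d/dl$. We set

$$p=R',\qquad \sigma=C/R,\qquad s=\sigma^2,\qquad D=R^2+4-3s-p^2,$$

$$\Pi=DC'+2p(RC+\sigma^3),\qquad U=C(p^2+4-s)+2RpC'.$$

By an *equal-spin BH* we mean a smooth solution on $l>l_H$ with $N,R,C>0$ and the following two properties.

- As $l\to l_H$, the radii $R,C$ have positive limits and $R',C'\to0$. The extremal case $l_H=-\infty$ is included.
- The far field has the standard form [3]: $N\to1$, $p=1-\mu/(2R^2)+O(R^{-4})$, $\sigma=1+O(R^{-4})$, $\sigma'=O(R^{-5})$ and $w=4J/(\pi R^4)+\dots$

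In these variables the reduced Lagrangian, Eq. (2.11) of Ref. [3], becomes

$$L_{\rm eff}=2N'\Pi+2NU+\frac{DC^3w'^2}{2N}.$$

The equations for $w$ and $N$ give

$$DC^3w'=-\frac{16J}{\pi}N,\qquad \Pi'=U-\frac{m^3}{C^3D}. \tag{3}$$

For $J\neq0$ the first of these shows that $D$ has no zeros. Thus $D>0$ everywhere.

The full set of equations is compact in terms of

$$a=\frac{N'}N,\quad u=\frac{R'}R,\quad c=\frac{C'}C,\quad y=c-u=\frac{\sigma'}\sigma,\quad k=\frac s{R^2},\quad \omega=\frac{Cw'}{2N},\quad \Delta=\frac D{R^2},$$

$$A=1-au,\qquad B=1+k-uc,\qquad Z=1-ac-\omega^2,\qquad \mathcal G=AB+u^2\omega^2,$$

$$F=1-\frac{R''}R,\qquad H=1-\frac{C''}C-\omega^2,\qquad K=1-\frac{N''}N+3\omega^2 .$$

The radial constraint and the equations for $N$, $C$ and $R$ are, respectively,

$$\begin{aligned}&\Delta Z+2\mathcal G=3, &&\Delta H+2BF=3-6ky^2,\\ &\Delta K+2AF=3+6k\omega^2, &&BK+AH+ZF+2u\omega(\omega'+2c\omega)=3.\end{aligned} \tag{4}$$

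### 3.2 A comparison function

From now until the end of Section 3 we take $m\ge\frac12$. Define the continuously differentiable function

$$V(C)=\begin{cases}(C^2+m)^{3/2}/C-C^2, & C^2\ge m\quad(\text{outer region}),\\ (3m+C^2)/\sqrt2-C^2, & C^2\le m\quad(\text{inner region}),\end{cases}$$

and let

$$W_\gamma=4RC-C^2-V+2+\gamma\,C(R-2C),\qquad W=\max(W_0,W_{1/10}).$$

Thus $W=W_0$ for $\sigma\ge\frac12$ and $W=W_{1/10}$ for $\sigma\le\frac12$.

In the outer region, $4RC-C^2-V$ generates the first-order flow of extremal BHs in Einstein gravity. It corresponds to the known fake superpotential of Kaluza-Klein BHs [12,13]. The remaining ingredients are chosen to control the GB term.

The far field expansion gives

$$\lim_{l\to\infty}(W-\Pi)=\tfrac32(\mu-m), \tag{5}$$

so our aim is to show that $\Pi$ stays below $W$.

For given $\gamma$, we trade $p$ for a variable $e$ and introduce some abbreviations:

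$$p=2+\tfrac\gamma2-\sigma(h+e),\qquad h=1+2\gamma,\qquad \kappa=2\gamma+\tfrac{\gamma^2}4-(h^2-1)s,$$

$$n=-\frac1C\frac{dV}{dC},\qquad L=2e+n,\qquad \chi=1-p\sigma^3,\qquad X=s(3s+p^2-4).$$

Since $X=C^2-sD$, the condition $D>0$ means $X<C^2$. One has

$$\partial_CW_\gamma-2Rp=CL,\qquad p\,\partial_RW_\gamma-C(p^2+4-s)=C[\kappa-se(2h+e)].$$

Eq. (3) then yields the identity

$$\frac DC\,(W_\gamma-\Pi)'+L\,(W_\gamma-\Pi)=Q, \tag{6}$$

where

$$Q=L\big[C^2(h+2e)-V+2\chi\big]+D\big[\kappa-se(2h+e)\big]+\frac{m^3}{C^4} \tag{7}$$

depends on $R,C,p$ only. The first bracket equals $DC'$ when $\Pi=W_\gamma$.

We need three facts, which are proven in Sections 3.3-3.5. They involve one more function, $W_*=3RC+\sigma(3-s)$.

**Lemma 1.** *There is an $l_0>l_H$ such that $\Pi(l_0)<W(l_0)$ and $\Pi\ge0$ for all $l\ge l_0$.*

**Lemma 2.** *There is no $l\ge l_0$ at which all of the following hold:*

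$$\sigma\ge\tfrac65,\qquad C^2\ge\tfrac43,\qquad 2m^3\le C^6(1-1/s),\qquad \sigma'>0,\qquad \Pi<W_* . \tag{8}$$

**Lemma 3.** *Let $D>0$. Then $Q>0$ for $\gamma=\frac1{10}$, $\sigma\le\frac12$, and for $\gamma=0$, $\frac12\le\sigma\le\frac65$. If $\gamma=0$, $\sigma>\frac65$, $\Pi=W_0$ and $Q\le0$, then (8) holds.*

*Proof of the Theorem.* Suppose there is a first point $l_1>l_0$ with $\Pi=W$. By Lemmas 2 and 3, $Q>0$ there for each $\gamma$ with $W_\gamma=W$. Then (6) gives $W<\Pi$ just before $l_1$, a contradiction. Hence $W-\Pi>0$ for all $l\ge l_0$.

At large $l$ we have $W=W_0$ and $Q>0$, while $CL/D=O(R^{-3})$ is integrable. By (6), the limit (5) is therefore strictly positive. ∎

### 3.3 The inner boundary: proof of Lemma 1

If $\Pi$ has zeros outside the horizon, let $l_0$ be the last one. At that point

$$0\le \frac DC\,\Pi'=(4-s)(R^2+4-3s)-3p^2(R^2+2s)-p^4-\frac{m^3}{C^4},$$

and therefore

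$$m^3\le C^4(4-s)(R^2+4-3s),\qquad s<4. \tag{9}$$

Otherwise $\Pi$ is positive and tends to zero at the horizon. Then $\Pi'>0$ along a sequence $l_i\to l_H$, and (3) gives (9) for the horizon values. In both cases it suffices to show that (9) implies $W_0>0$.

For $s\ge\frac43$, (9) gives $C^6+m^3\le4R^2C^4$. Then, in both regions,

$$C^2(C^2+V)^2\le(C^2+m)^3\le4(C^6+m^3)\le16R^2C^4 .$$

For $s\le\frac43$ in the outer region, $C^2+V\le2\sqrt2\,C^2<4RC$.

For $s\le\frac43$ in the inner region, put $P=RC$. Since $\sigma(4-s)<3.08$ and $s(4-s)(4-3s)\le\frac{16}3$, (9) gives

$$m^3\le3.08P^3+\tfrac{16}3P^2\le(1.46P+0.84)^3 .$$

Thus $C^2+V=(3m+\sigma P)/\sqrt2<4P+2$. ∎

### 3.4 Strongly squashed configurations: proof of Lemma 2

We show that (8), once satisfied, holds for all larger $l$. This contradicts $\sigma\to1$.

As long as $\sigma'>0$, also $C'>0$. For $p\ge0$ this follows from $C'=\sigma p+R\sigma'$, and for $p<0$ from $\Pi\ge0$. The first three conditions in (8) therefore persist up to the first point where $\sigma'=0$ or $\Pi=W_*$. Suppose such a point exists.

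We use the identity

$$W_*-\Pi=\sigma(1-p)Y-DR\sigma', \tag{10}$$

$$Y=D+2R^2+2s-1-p=3D+8(s-1)+(2p+1)(p-1).$$

At the point in question it gives $\delta\equiv1-p\ge0$.

*i) The case $\Pi=W_*$.* From $D>0$ and $C^2\ge\frac43$ we get $R^4+4R^2>4$, so $R^2>\frac23$. Also $T\equiv2R^2-1-p\ge0$. Indeed, otherwise $R<1$ and $p>2R^2-1>0$, which would give $R^2D<(1-R^2)(4R^4-R^2-4)<0$. Finally $D\le R^2$, so $Y\ge\max(2R^2,3D)$. Eqs. (3) and (10) now give

$$\begin{aligned}(W_*-\Pi)'&\ge C(s-1)+\frac{\sigma\delta}{RD}\big[(D+\delta T)Y-3R^2\delta D\big]\\ &\ge C(s-1)+\frac{\sigma\delta}R\Big[3\big(\delta-\tfrac23\big)^2+\big(R^2-\tfrac23\big)(2+3\delta)\Big]>0 .\end{aligned}$$

This is impossible at a first zero of $W_*-\Pi$.

*ii) The case $y=0$.* Here $\Pi=\sigma p(D+2R^2+2s)\ge0$, so $0\le p\le1$. Put

$$b=B-\Delta=\frac{4(s-1)}{R^2}>0,\qquad \Lambda=\Delta+2B=3\Delta+2b .$$

The first equation in (3) gives $\Delta(\omega'+2u\omega)=-2uF\omega$. Eliminating $H$ and $K$ from (4), we find

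$$\Lambda A=3+\omega^2(\Delta-2u^2),\qquad \Lambda\mathcal G=3B+(1+k)\Delta\omega^2,$$

$$(2\mathcal G-1)F=A+b+2kB\omega^2,\qquad \Delta y'=\Lambda F-3-\Delta\omega^2 .$$

Since $B>\Delta$, the second relation shows that $2\mathcal G>1$. Combining all four gives

$$\Lambda(2\mathcal G-1)\Delta\,y'=b(\Lambda^2-6)+2\omega^2\,\Xi, \tag{11}$$

$$\Xi=kB\Lambda^2-u^2\Lambda-\Delta(b+3+3k)-(1+k)\Delta^2\omega^2 .$$

From $p\le1$ we have $B\ge1$, $k\ge b/4+u^2$ and $3\Lambda-\Delta=8+8(1-p^2)/R^2\ge8$, so that $\Lambda>\frac83$. The third condition in (8) says that $\Delta^2\omega^2=m^3/(RC)^4\le b/8$. Using $1+k=B+u^2$,

$$\begin{aligned}\Xi&\ge bB\Big(\frac{\Lambda^2}4-\frac18\Big)-\Delta(b+3B)+u^2\Big(B\Lambda^2-\Lambda-3\Delta-\frac b8\Big)\\ &\ge\tfrac32b^2-\tfrac52b\Delta-3\Delta^2\ \ge\ -\tfrac{97}{24}\Delta^2 .\end{aligned}$$

The right-hand side of (11) thus exceeds $b\,(\frac{10}9-\frac{97}{96})>0$. Hence $y'>0$, which is impossible at a first zero of $y$. ∎

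### 3.5 The algebraic estimate: proof of Lemma 3

We split (7) as

$$Q=Q_E+\Gamma+2\gamma nC^2+D\kappa,$$

with

$$Q_E=C^2(3e^2+2en+n)-VL+\frac{m^3}{C^4},$$

$$\Gamma=2L\chi+Xe(2h+e)=eE+2n\chi,\qquad E=4\chi+X(2h+e).$$

Let $\hat C^2=\max(C^2,m)$, and define $\nu$ and $z\in(0,\sqrt2-1]$ by $\nu=m/\hat C^2=z(z+2)$. Then

$$n=z^2(z+3)\le2-\sqrt2,\qquad \hat C^2\ge\frac1{2\nu}\ge\frac12,\qquad \hat C^2z>0.207 .$$

When $e\le0$ we write $\epsilon=-e$.

**The Einstein part.** Direct substitution gives

$$Q_E=3C^2(e-z)^2\ \ (\text{outer}),\qquad Q_E=C^2\big(\tfrac34L^2+\tfrac12\big)-\frac{3mL}{\sqrt2}+\frac{m^3}{C^4}\ \ (\text{inner}).$$

The inner expression decreases with $C^2$ when $L^2\le2$. So in both regions

$$Q_E\ge3\hat C^2(e-z)^2\qquad\text{for }-1\le e\le z. \tag{12}$$

In the inner region put $r=m/C^2\ge1$. Minimizing over $L$ gives, for any real $\lambda$,

$$\frac{Q_E}m-\lambda L\ge r^2+\frac1{2r}-\frac r3\Big(\lambda+\frac3{\sqrt2}\Big)^2 .$$

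For $\lambda=0$ and $\lambda=-4$ the right-hand side increases with $r$, and is at least $0$ and $0.32$, respectively. For $\lambda=1$ it exceeds $-2.337$, as follows from $\frac1{2r}\ge\frac1{\sqrt3}-\frac r6$. Together with (12) and the outer expression, this yields

$$Q_E\ge\max(0,\,e-0.876), \tag{13}$$

$$Q_E>2.48\,\epsilon\qquad(e\le0), \tag{14}$$

$$Q_E+\min(2L,0)\ge0.16\qquad(e\le0,\ \text{inner region}). \tag{15}$$

**The branch $\gamma=0$.** Put $\rho=1-\sigma$, $\tau=\sigma-1$ and $f=1-4\sigma^3+3\sigma^4=\rho^2(\rho^2+4\sigma\rho+6\sigma^2)$. Then

$$\chi=1-2\sigma^3+\sigma^4(1+e),\qquad X=\sigma^3\big[4\tau-2(2-\sigma)e+\sigma e^2\big],$$

$$E=4f-4\sigma^3\rho\,e(3+e)+\sigma^4e^3 .$$

We shall also use

$$\Gamma=L\Theta-(n-e^2)X,\qquad \Theta\equiv X+2\chi=s(p-\sigma)^2+2(s-1)^2 . \tag{16}$$

*a) $\sigma\le1$, $e\ge0$.* With $\xi=\sigma e$,

$$E=4\rho^4-9\sigma^3\rho+\sigma\xi(\xi-4\rho)^2+\sigma\rho(2\xi-3\sigma-4\rho)^2 . \tag{17}$$

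Hence $E\ge-9\sigma^3\rho>-0.95$, and also $E\ge-12\sigma^2\rho(\xi-2\rho)\ge-\frac32\sigma^4e^2$. The geometric mean of these bounds gives $E\ge-e$. Moreover $\chi\ge\sigma^4e$ and $\chi\ge1-\frac{27}{16}(1+e)^{-3}$. In particular

$$\Gamma\ge\sigma^4e\,(2n-\tfrac32e^2),$$

so $Q>0$ for $e^2<4n/3$.

In the inner region this covers $e\le0.88$. For larger $e$ we have $2n\chi>0.874$, and (13) gives $Q>0.05e-0.002>0$.

In the outer region it covers $e\le2z$. For larger $e$ we use $Q_E\ge\frac32(e-z)^2\ge e^2-3z^2$. If $e\le\frac23$, then $\Gamma\ge4z^2-e^2$. If $e\ge\frac23$, then $\chi>\frac12$ and $\Gamma>n-e^2$. Either way $Q>0$.

*b) $\frac12\le\sigma\le1$, $e\le0$.* Here $Q$ is the convex combination

$$Q=f\,(Q_E+2L)+4\sigma^3\rho\,(Q_E+n-3\epsilon^2+\epsilon^3)+\sigma^4(Q_E+\epsilon^4-2n\epsilon).$$

The last two brackets are positive by (14). In the inner region so is the first, by (15).

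In the outer region it suffices to check $\sigma=\frac12$, since $\sigma^3\rho/f$ and $\sigma^4/f$ increase with $\sigma$. At that value,

$$Q\ge\frac3{2\nu}\Big[\big(1-\tfrac\nu2\big)\epsilon^2+2z\epsilon+\big(1+\tfrac{13\nu}4\big)z^2\Big]-2.83\,\epsilon .$$

The first term is positive, and it is at least $3\epsilon$ because $(1-\frac\nu2)(1+\frac{13\nu}4)\ge1+\nu=(1+z)^2$. So $Q>0$.

*c) $\sigma\ge1$, $e\ge0$.* Put $\eta=2\tau-e$. Then $E\ge24\tau^2+12\tau e+e^3$ and $\chi\ge-\eta+4\tau e$, so $Q>0$ if $\eta\le0$. For $\eta>0$ we obtain

$$\Gamma\ge\eta\big[6e\eta+18e^2-2n(1-2e)\big],\qquad X\ge2\eta\sigma^3\ge2\eta+3\eta^2 .$$

If $e\ge z$, then $\Gamma>0$. Otherwise put $g=z-e$. Since $3\hat C^2\ge\frac12+2X$ and $6\eta^2+\frac13\ge2\sqrt2\,\eta$, (12) gives $Q_E\ge\frac16g^2+2(3+z)g^2\eta$. Therefore

$$Q\ge\tfrac16g^2+6e\eta^2-e\eta\,\Phi,\qquad \Phi=\Phi_0-(24+2z)e,\qquad \Phi_0=4z(1-z)(3+z)\le12z .$$

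Only $\Phi>0$ needs attention. With $\theta=e/z$ we then have $\Phi\le\Phi_0(1-2\theta)$, and

$$e\Phi^2\le z\Phi_0^2\,\theta(1-2\theta)^2\le\tfrac18z\Phi_0^2(1-\theta)^2=2z(1-z)^2(3+z)^2g^2<4g^2 .$$

Thus $Q\ge\frac16g^2-\frac1{24}e\Phi^2>0$.

*d) $\sigma\ge1$, $-n/2\le e\le0$.* Here $L\ge0$. Eqs. (12) and (16), with $X<\hat C^2$, give $Q\ge\hat C^2(6z\epsilon+4\epsilon^2-z^3)$. This is positive for $\epsilon\ge z^2/6$.

For $\epsilon\le z^2/6<0.03$, put $v=3-\epsilon$. Minimizing over $\sigma$,

$$\Theta-\frac X2=2-2v\sigma^3+\frac{v^2-1}2\sigma^4\ge2-\frac{27v^4}{2(v^2-1)^3}\ge-0.14-2\epsilon .$$

The last inequality holds at $\epsilon=0$ and $\epsilon=0.03$, and between them by concavity. Inserting it in (16),

$$\begin{aligned}Q&\ge\hat C^2\Big[\tfrac12z^2(3-z)+(6z-1)\epsilon\Big]-n(0.14+2\epsilon)\\ &\ge z^2(0.33-0.39z)+\epsilon\big(3z-2n-\tfrac12\big).\end{aligned}$$

Since $3z\ge2n$, this is at least $z^2(0.33-0.39z-\frac1{12})>0$.

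*e) $\sigma\ge1$, $e\le-n/2$.* Here $L\le0$. Assume $Q\le0$. As $Q$ does not involve $C'$, we may fix $C'$ by $\Pi=W_0$. We show that $\sigma>\frac65$ and that (8) holds.

For $\epsilon\ge2$ one has $\chi<0$ and $X>0$, so $\Gamma>0$. Hence $\epsilon<2$. Eq. (7) reads $Q=D[LC'+s\epsilon(2-\epsilon)]+m^3/C^4$, and $|L|\le2\epsilon$. So $Q\le0$ requires

$$C'>\tfrac12s(2-\epsilon)=\tfrac12\sigma(\sigma+2-p)>0. \tag{18}$$

Next,

$$W_*-W_0=R^2\sigma\tau-\tau^2(\sigma+2)+V>0 .$$

For $\sigma\le1.4$ this follows from $V\ge\frac32m\ge\frac34$, and for $\sigma\ge1.4$ from $R^2>3s-4$. So $\Pi<W_*$.

If $p\ge1$, (10) would give $C'<\sigma(3-2p)$, contradicting (18). Thus $2-\sigma<p<1$ and $\epsilon<1$, and (18) gives $\sigma'>0$.

If $\sigma\le\frac65$, then $X>0$ and $\Theta\le4s\tau^2+2(s-1)^2<0.618$. By (12) and (16),

$$Q\ge\hat C^2(6z\epsilon-z^3)-|L|\Theta>|L|\,(3\hat C^2z-\Theta)\ge0,$$

contrary to the assumption. Hence $\sigma>\frac65$. It follows that $C^2>X>\frac43$, because $X\ge4\sigma^3\tau$ for $\sigma\le2$ and $X\ge32$ for $\sigma\ge2$.

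Finally, $C'>0$ and $2e\le-n$ imply

$$n-1+V/C^2<2\chi/C^2 .$$

The left-hand side equals $(2\nu-1)\sqrt{1+\nu}$ in the outer region, and is at least $\sqrt2$ in the inner one. The right-hand side is less than $\frac12$, since

$$2\chi-\tfrac12X=2-2\sigma^3(1+\epsilon)-\tfrac12\sigma^4\epsilon(2+\epsilon)\le0 .$$

So the point lies in the outer region and $\nu<0.7$. For $\sigma\le1.8$ one even has $\chi\le0$, and thus $\nu<\frac12$. In both ranges of $\sigma$ this gives $2\nu^3\le1-1/s$, which completes (8).

**The branch $\gamma=\frac1{10}$, $\sigma\le\frac12$.** Now $h=1.2$, $p=2.05-\sigma(1.2+e)$ and $\kappa\ge0.0925$.

*f) $e\ge0$.* Here $4\chi\ge3.275$ and $X\ge-s(4-3s)\ge-\frac{13}{16}$, so $E\ge1.325-\frac{13}{16}e$. For $e\le1.6$ this is positive. For $1.6\le e\le2$ it gives $eE\ge-0.6$, while $Q_E>0.72$.

Let $e\ge2$. If $p>2-\sigma$, then $Q>0$ because

$$D\kappa+Xe(2h+e)=D\big[s-(2-p)^2+\tfrac p{10}\big]+C^2e(2h+e)>0 .$$

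If $p\le2-\sigma$, then (17) applies to the $\gamma=0$ value of $E$ at the same $(p,\sigma)$, and bounds it below by $-\frac5{16}$. The present $E$ differs from that value by $\frac X{10}(2+\frac1{2\sigma})\ge-\frac{39}{160}$. By (13), $Q>e-0.876-0.557e>0$.

*g) $e\le0$.* We first show that

$$\Gamma\ge\min(2L,0)-0.014 . \tag{19}$$

One has $2L\chi\ge\min(2L,0)$. The other term of $\Gamma$, namely $-X\epsilon(2.4-\epsilon)$, is negative only if $X>0$ and $\epsilon<2.4$. In that case $1.8<p<2.65$ and

$$0<X\le s(p+2)\big[0.05+\sigma(\epsilon-0.8)\big].$$

For $\epsilon\le0.6$ this forces $\sigma<\frac14$, and the term exceeds $-0.014$. For $\epsilon\ge0.6$ we have $-L\ge\epsilon$. With $(2.4-\epsilon)(\epsilon-0.8)\le0.64$ and $2p>0.94(p+2)$, this gives

$$\Gamma-2L\ge\epsilon s(p+2)(0.3\sigma-0.09)>-0.014 .$$

This proves (19). In the inner region, $Q>0$ now follows from (15).

In the outer region $Q_E\ge3(z+\epsilon)^2/(2\nu)$. For $\epsilon\ge1$ the resulting bound on $Q_E+2L$ increases with $\epsilon$. Since $2n\ge1.17\nu^2$,

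$$Q_E+2L\ge\frac3{2\nu}+1.17\nu^2-\frac52>0.1,$$

and $Q>0$.

For $\epsilon\le1$ we have $p\le2.05$, so $D\ge4C^2-0.9525$ and $D\kappa>0.09$. This settles $L\ge0$. For $L\le0$, minimizing over $\epsilon$ gives

$$Q_E+2L\ge-2\nu\big(\tfrac13-z\big)>-0.13 .$$

If $z\ge\frac13$, the middle expression is nonnegative. If $z\le\frac13$, then $C^2\ge\frac9{14}$ and $D\kappa>0.149>0.13+0.014$. In both cases $Q>0$. ∎

## 4. The domain of existence and the extremal set

### 4.1 Large angular momentum

As a check on the identity (6), we evaluate it to first order in $\alpha$ on the extremal MP solution. With $q=m/(2R^2)\in(0,1]$, that solution has

$$p=1-q,\qquad s=1+q^2,\qquad N=(1-q)/\sigma .$$

It follows that $e=z$, $Q_E=0$ and, at leading order, $CL/D=N'/N$. Integrating (6) gives

$$\tfrac32(\mu-m)\simeq\int_0^1\frac\Gamma L\,dN=\int_0^1\Big[\frac{2(1+q)}{(1+q^2)^{3/2}}+6q^2-2q-2\Big]dq=1 .$$

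This is the mass shift $\pi\alpha$ of Ref. [5]. In particular, the coefficient in (1) is the one approached by the extremal solutions as $x\to0$.

### 4.2 Small angular momentum

The Theorem does not exclude solutions with $|J|<J_0$ and $x\ge1$. To discuss this corner we make an assumption, which is suggested by the numerical results [3,4] but is not proven here.

**(F)** The solutions with $J\ge0$ form a family that fills the region $S>0$, $0\le J\le J_{\rm ext}(S)$, with $J_{\rm ext}$ positive and increasing. The two edges are the static and the extremal BHs. The mass $M(S,J)$ is continuous, and obeys the first law $dM=T_HdS+2\Omega_HdJ$ in the interior.

By (3), $w$ decreases monotonically to zero when $J>0$, so $\Omega_H>0$. Integrating the first law at fixed entropy gives

$$M(S,J)\ge M(S,0)>\frac{3\pi\alpha}4 . \tag{20}$$

Thus $x<1$ on the whole family, and by the Theorem also $j<1$.

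Near $x=1$ one can say more. In the near-horizon geometry of an extremal BH, $R$ and $C$ are constant, so (3) turns (9) into an equality. The entropy is $S=\frac{\pi^2}2C\Sigma$, with $\Sigma=R^2+4-s$ [3]. Since

$$16(4-s)(R^2+4-3s)\le16\Sigma(3\Sigma-8)=\Sigma^4-\Sigma(\Sigma-4)^2(\Sigma+8),$$

every member of the family has $m^{3/2}\le S^2/\pi^4$. By (20), its entropy is at most that of the static BH of the same mass. With (2) we obtain

$$j\le\frac{(1-x)(1+5x)^2}{8\sqrt2\,x^{3/2}} .$$

So $j$ vanishes at least linearly as $x\to1$.

Finally, fix $S_1>0$. For small $J$, the inequality $T_H\ge0$ gives $M_{\rm ext}(J)\le M(S_1,J)$. Letting first $J\to0$ and then $S_1\to0$, and using (20), we find

$$\lim_{J\to0}M_{\rm ext}(J)=\frac{3\pi\alpha}4 .$$

In this limit $S\to0$, and so does the horizon area $A_H=2\pi^2R^2C<4S$. Under (F), the extremal set therefore ends at the values of $(M,J,A_H,S)$ conjectured in Ref. [4].

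## 5. Further remarks

We have shown that equal-spin EGB BHs obey the Einstein gravity bound on the angular momentum at every coupling $0<x\le1$, and never saturate it. No monotonicity of the metric functions and no choice of branch at the horizon were needed. The result therefore also applies to solutions that a numerical continuation from the MP or static BHs would miss.

Several questions remain open. We have not proven that the solutions exist, and the mass gap for $|J|<J_0$ rests on assumption (F). The argument relies on the $U(2)$ symmetry, so it does not cover the singly spinning BHs and the black rings of Ref. [4]. It would also be interesting to find the largest constant $c_*$ for which $M\ge\frac32(\pi J^2)^{1/3}+c_*\alpha$.
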